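# The Baik–Rains limit theorem by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Rains determined the limit laws of the polynuclear growth model with two external sources. We give a short real-variable proof of their theorem for all source strengths, and of their crossover theorem. The Tracy–Widom limit without sources is proved along the way. The main step shows that a positive solution of the discrete Painlevé II equation converges to the Hastings–McLeod solution. It consists of two applications of the maximum principle and a Wronskian argument. No Riemann–Hilbert problem, steepest descent or Fredholm determinant is used.

## 1. Introduction

### 1.1 The theorem

Fix $t>0$ and $\alpha,\beta\ge0$. Take three independent Poisson processes:

- one of intensity $1$ in the square $(0,t)^2$;
- one of intensity $\alpha$ on its bottom edge;
- one of intensity $\beta$ on its left edge.

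Let $L(\alpha,\beta)$ be the largest number of these points on a weakly up/right chain, and put $L_0=L(0,0)$.

Let $q$ be the Hastings–McLeod solution of $q''=xq+2q^3$, so that $q\sim\operatorname{Ai}$ at $+\infty$. Put
$$U(x)=\int_x^\infty q(s)\,ds,\qquad V(x)=\int_x^\infty q(s)^2ds,\qquad F_{\rm GUE}(x)=\exp\Big(-\int_x^\infty(s-x)q(s)^2ds\Big),$$
$$F_{\rm GOE}^2=e^{-U}F_{\rm GUE},\qquad F_0=\big\{1+(x-2q'+2q^2)V\big\}e^{-2U}F_{\rm GUE}.$$
These are the definitions of [BR], whose $u,v,E$ are $-q,-V,e^{-U/2}$. Let $\Phi$ be the standard normal distribution function, written erf in [BR].

**Theorem A** ([BR, Theorem 1.1]). *Fix $\alpha,\beta\ge0$ and $x\in\mathbb R$, and let $t\to\infty$. By symmetry assume $\alpha\ge\beta$.*

*(i) If $\alpha\le1$, then*
$$\mathbb P\Big(\frac{L(\alpha,\beta)-2t}{t^{1/3}}\le x\Big)\to\begin{cases}F_{\rm GUE}(x),&\alpha<1,\\ F_{\rm GOE}(x)^2,&\beta<\alpha=1,\\ F_0(x),&\beta=\alpha=1.\end{cases}$$

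*(ii) If $\alpha>1$, then*
$$\mathbb P\Big(\frac{L(\alpha,\beta)-(\alpha+\alpha^{-1})t}{\sqrt{(\alpha-\alpha^{-1})t}}\le x\Big)\to\begin{cases}\Phi(x),&\beta<\alpha,\\ \Phi(x)^2,&\beta=\alpha.\end{cases}$$

The crossover theorem [BR, Theorem 3.3] is stated and proved in Section 6. We do not treat the geometric lattice model that [BR] also discusses.

### 1.2 Earlier proofs

There are two established routes.

**The Riemann–Hilbert route.** Baik and Rains express the law of $L$ through orthogonal polynomials on the unit circle, using [BR1]. They then insert asymptotics for these polynomials in several regimes, obtained by nonlinear steepest descent in [BDJ] and [BR2]. The case $\alpha=\beta=0$ is the Poissonized Baik–Deift–Johansson theorem [BDJ].

**The determinantal route.** Without sources, the simplest proof I know is that of Borodin–Okounkov–Olshanski [BOO] and Johansson [J2]; see also the book [Ro]. Sources were treated, for lattice versions of the model, in [IS], [BBP] and [FS]. Ben Arous and Corwin [BC] used couplings to reduce two sources to one, except at the doubly critical point. More recent Fredholm formulas appear in [MQR] and [EFL]. This route requires a correlation kernel and its asymptotics with tail bounds. A further argument then identifies the limiting Fredholm determinants with the Painlevé expressions ([TW], [FS, Appendix A]).

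There is also a well-known formal derivation. The recurrence coefficients of the polynomials satisfy the discrete Painlevé II equation of Periwal and Shevitz [PeS], which formally scales to Painlevé II. Prähofer and Spohn [PS, §3] derive the stationary limit laws this way, referring to Riemann–Hilbert analysis for the existence of the limits. Duits and Holcomb [DH] made such a limit rigorous without Riemann–Hilbert analysis for a different, finite boundary value problem. They construct an accurate approximate solution and apply the Newton–Kantorovich theorem.

### 1.3 What is new, and what is assumed

The limit theorems are not new. To my knowledge, the following two parts of the proof are.

1. **A direct proof of the continuum limit (Proposition 5).** The model with a source shows that the recurrence coefficients are positive. Comparison with an exponential then bounds them above, and comparison with a cosine bounds them below. These bounds give compactness, tail control and identification of the limit.
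2. **The deduction of every case of Theorem A from this one limit.** The critical cases are explicit in the recurrence coefficients. The subcritical case is a geometric series. The Gaussian case is a comparison of two exponential moments.

These steps replace all the asymptotic analysis of both routes, and the limits appear directly in Painlevé form. The exact identities we need are known, but we prove them. Beyond elementary analysis and probability, we use only two classical results.

**(I) RSK and Gessel's identity** ([K], [G]; see also [J1]). For a function $\varphi$ on the unit circle, let $D_n[\varphi]=\det(\hat\varphi_{j-k})_{0\le j,k<n}$, with $D_0=1$. Let $\xi_i,\eta_j\in[0,1)$ for $0\le i,j\le M$. Give the sites $(i,j)$ independent weights, equal to $k\ge0$ with probability $(1-\xi_i\eta_j)(\xi_i\eta_j)^k$. The maximal weight $\Lambda$ of an up/right path from $(0,0)$ to $(M,M)$ satisfies
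$$\frac{\mathbb P(\Lambda\le n)}{\prod_{i,j}(1-\xi_i\eta_j)}=\sum_{\lambda_1\le n}s_\lambda(\xi)s_\lambda(\eta)=D_n\Big[\prod_j(1+\eta_jz)\prod_i(1+\xi_i/z)\Big].$$
Here $s_\lambda$ is a Schur function. The first equality is RSK, and the second is Gessel's identity in its dual form.

**(II) The Hastings–McLeod theorem** [HM], which underlies the definition of the limit laws. The solution $q$ exists on all of $\mathbb R$, is positive, and satisfies $q(x)\sim\sqrt{|x|/2}$ as $x\to-\infty$.

## 2. Exact identities

In this section $t$ is fixed. Throughout the paper, $\gamma=\alpha\beta$.

### 2.1 The Toeplitz formula

Put
$$D_n=D_n\big[e^{t(z+1/z)}\big],\qquad G_n=G_n(\alpha,\beta)=D_n\big[(1+\alpha z)(1+\beta/z)e^{t(z+1/z)}\big],$$
with $G_n=0$ for $n<0$.

Let $\pi_n(j,k)$ be the probability that $L\le n$, given that there are $j$ points on the bottom edge and $k$ on the left edge. It does not depend on $\alpha,\beta$, and it vanishes if $j>n$ or $k>n$. Thus
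$$e^{(\alpha+\beta)t}\,\mathbb P(L(\alpha,\beta)\le n)=\sum_{j,k=0}^n\frac{(\alpha t)^j(\beta t)^k}{j!\,k!}\,\pi_n(j,k).\tag{1}$$

**Lemma 1.** $\ \mathbb P(L(\alpha,\beta)\le n)=e^{-t^2-(\alpha+\beta)t}\,(G_n-\gamma G_{n-1})$.

*Proof* (as in [BR]). After multiplication by $e^{(\alpha+\beta)t}$, both sides are polynomials in $\alpha,\beta$. So we may assume $\alpha,\beta<1$.

In (I) take $\eta_0=\alpha$, $\xi_0=\beta$, and all other parameters equal to $t/M$. Scale the lattice by $t/M$ and let $M\to\infty$. The weights in the bulk and on the two edges converge in law to our three Poisson processes, whose nonzero coordinates are almost surely distinct. Hence $\Lambda$ converges in law to $L+\chi$, where the corner weight $\chi$ is independent of $L$ and $\mathbb P(\chi=k)=(1-\gamma)\gamma^k$. Therefore
$$\mathbb P(L+\chi\le n)=(1-\gamma)e^{-t^2-(\alpha+\beta)t}G_n.$$
Finally, $\mathbb P(L+\chi\le n)-\gamma\,\mathbb P(L+\chi\le n-1)=(1-\gamma)\mathbb P(L\le n)$. ∎

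In particular,
$$f_n:=\mathbb P(L_0\le n)=e^{-t^2}D_n .$$

### 2.2 Orthogonal polynomials

Toeplitz determinants are unchanged by $z\mapsto-z$, and this substitution simplifies the signs below. On real Laurent polynomials, define the inner product
$$\langle \varphi,\psi\rangle=\frac1{2\pi}\int_0^{2\pi}\varphi(z)\psi(1/z)\,e^{-t(z+1/z)}\,d\theta,\qquad z=e^{i\theta}.$$
Let $P_n$ be the monic orthogonal polynomial of degree $n$. Put
$$Q_n(z)=z^nP_n(1/z),\qquad r_n=P_n(0),\qquad N_n=\langle P_n,P_n\rangle=\frac{D_{n+1}}{D_n}=\frac{f_{n+1}}{f_n}.$$
Thus $r_0=1$, $Q_n(0)=1$, and $r_n$ is the coefficient of $z^n$ in $Q_n$.

Since $\langle z^j,z^k\rangle$ depends only on $|j-k|$, we have $\langle Q_n,z^k\rangle=\langle P_n,z^{n-k}\rangle$. So $Q_n$ is orthogonal to $z,\dots,z^n$, and $\langle Q_n,1\rangle=\langle Q_n,Q_n\rangle=N_n$.

Szegő's recursion [Sz, Ch. XI] says that for $n\ge1$,
$$P_n=zP_{n-1}+r_nQ_{n-1},\qquad Q_n=Q_{n-1}+r_nzP_{n-1},\qquad N_n=(1-r_n^2)N_{n-1}.\tag{2}$$
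Indeed, $P_n-zP_{n-1}-r_nQ_{n-1}$ lies in the span of $z,\dots,z^{n-1}$ and is orthogonal to it, so it vanishes. Reversing coefficients gives the second identity. Pythagoras' theorem for $zP_{n-1}=P_n-r_nQ_{n-1}$ gives the third. In particular, $|r_n|<1$ for $n\ge1$.

**Lemma 2** (discrete Painlevé II [PeS]). *For $n\ge1$,*
$$n\,r_n=t\,(1-r_n^2)(r_{n+1}+r_{n-1}).\tag{3}$$

*Proof.* Pairing the first identity of (2) with $1$ gives $\langle zP_{k},1\rangle=-r_{k+1}N_{k}$ for $k\ge0$. Integration by parts in $\theta$ gives
$$\langle z\varphi',\psi\rangle-\langle \varphi,z\psi'\rangle=t\big(\langle z\varphi,\psi\rangle-\langle \varphi,z\psi\rangle\big).$$
Take $\varphi=P_n$ and $\psi=Q_{n-1}$. By orthogonality,
$$\langle z\varphi',\psi\rangle=n\langle z^n,Q_{n-1}\rangle=n\langle zP_{n-1},1\rangle=-nr_nN_{n-1},\qquad\langle \varphi,z\psi'\rangle=0,$$
$$\langle z\varphi,\psi\rangle=\langle zP_n,1\rangle=-r_{n+1}N_n,\qquad\langle \varphi,z\psi\rangle=r_{n-1}N_n.$$
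Substitute and divide by $-N_{n-1}$. ∎

Define
$$T_n=N_n\sum_{k=0}^{n-1}\frac{P_k(\alpha)P_k(\beta)}{N_k}.$$
Equivalently,
$$T_0=0,\qquad T_n=(1-r_n^2)\big(T_{n-1}+P_{n-1}(\alpha)P_{n-1}(\beta)\big).\tag{4}$$
The Christoffel–Darboux formula reads
$$(1-\gamma)T_n=Q_n(\alpha)Q_n(\beta)-P_n(\alpha)P_n(\beta).\tag{5}$$
It follows from (4) by induction, since by (2) the right side equals
$$(1-r_n^2)\big(Q_{n-1}(\alpha)Q_{n-1}(\beta)-\gamma P_{n-1}(\alpha)P_{n-1}(\beta)\big).$$

**Lemma 3.** *For all $\alpha,\beta\ge0$ and $n\ge0$,*
$$\mathbb P(L(\alpha,\beta)\le n)=f_n\,e^{-(\alpha+\beta)t}\Big\{Q_n(\alpha)Q_n(\beta)+\gamma\,(1-N_n^{-1})\,T_n\Big\}.\tag{6}$$

*Proof.* Since $(1-\alpha z)(1-\beta/z)=(z-\beta)(1/z-\alpha)$,
$$G_n=\det\big(\langle(z-\beta)z^{j-1},(z-\alpha)z^{k-1}\rangle\big)_{j,k=1}^n.$$
Unitriangular changes of basis replace $(z-\beta)z^{j-1}$ by $P_j-P_j(\beta)$, and $(z-\alpha)z^{k-1}$ by $P_k-P_k(\alpha)$. The entries become $N_j\delta_{jk}+N_0P_j(\beta)P_k(\alpha)$. This is a diagonal matrix plus a matrix of rank at most one, so
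$$G_n=D_{n+1}\sum_{k=0}^n\frac{P_k(\alpha)P_k(\beta)}{N_k}.$$
Hence $G_n=D_n\big(T_n+P_n(\alpha)P_n(\beta)\big)$ and $G_{n-1}=D_nT_n/N_n$. Insert these in Lemma 1 and use (5). ∎

### 2.3 Positivity

Put $A_n(\alpha)=e^{-\alpha t}Q_n(\alpha)$ and $B_n(\alpha)=e^{-\alpha t}P_n(\alpha)$. Taking $\beta=0$ in (6) gives
$$\mathbb P(L(\alpha,0)\le n)=f_nA_n(\alpha).\tag{7}$$
Adding points cannot decrease $L$, so $0\le A_n(\alpha)\le1$. Also, for fixed $t$,
$$f_n\to1,\qquad N_n\to1,\qquad A_n(\alpha)\to1\qquad(n\to\infty).\tag{8}$$

**Lemma 4.** *For all $n\ge0$, $\ 0<r_n\le t^n/n!$.*

*Proof.* Compare the coefficients of $\alpha^n$ in (1) and (7). This gives
$$f_nr_n=\frac{t^n}{n!}\,\pi_n(n,0).$$
Suppose there are $n$ points on the bottom edge and none on the left edge. The event $L\le n$ occurs if the open square is empty, and it implies $L_0\le n$. So $e^{-t^2}\le\pi_n(n,0)\le f_n$. ∎

## 3. The continuum limit

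From now on $t\ge1$, and
$$h=t^{-1/3},\qquad x_n=h(n-2t),\qquad q_n=r_n/h.$$
Since $n/t=2+h^2x_n$, equation (3) becomes
$$\frac{q_{n+1}-2q_n+q_{n-1}}{h^2}=\frac{(x_n+2q_n^2)\,q_n}{1-h^2q_n^2}.\tag{9}$$

**Proposition 5.**

*(a) For each $\lambda>0$ there is a constant $C_\lambda$ such that $0<q_n\le C_\lambda e^{-\lambda x_n}$ for all $n\ge0$ and $t\ge1$.*

*(b) If $t\to\infty$ and $x_n\to x\in\mathbb R$, then $q_n\to q(x)$ and $(q_{n+1}-q_n)/h\to q'(x)$.*

*Proof.* **Step 1: comparison with an exponential.** Let $s>0$ and $R=2t\cosh s$. By Lemma 4, the positive sequence $e^{sn}r_n$ tends to $0$, so it attains its maximum at some $m$.

If $m\ge1$, maximality gives $r_{m+1}+r_{m-1}\le 2r_m\cosh s$. Then (3) gives
$$m\le R(1-r_m^2).$$
This also holds if $m=0$. Since $\max_{y>0}ye^{-cy^2}=(2ec)^{-1/2}$ and $R\ge2t$, for every $n$ we obtain
$$e^{sn}r_n\le e^{sm}r_m\le e^{sR}\,r_me^{-sRr_m^2}\le\frac{e^{sR}}{\sqrt{4est}}.$$
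With $s=\lambda h$, this reads
$$q_n\le\frac1{\sqrt{4e\lambda}}\exp\Big(2\lambda\,\frac{\cosh(\lambda h)-1}{h^2}-\lambda x_n\Big).\tag{10}$$
The first term in the exponent is bounded for $h\le1$ and tends to $\lambda^3$ as $h\to0$. This proves (a).

**Step 2: compactness.** Let $t\to\infty$. On any bounded range of $x_n$, the $q_n$ are bounded by (a). Their second difference quotients are then bounded by (9). The first difference quotients have bounded averages over unit intervals, so they are bounded too.

Apply the Arzelà–Ascoli theorem to the piecewise linear interpolations of $q_n$ and $(q_{n+1}-q_n)/h$ on the grid $(x_n)$. Every sequence $t\to\infty$ has a subsequence along which both converge locally uniformly on $\mathbb R$. Summing the difference equations and passing to the limit shows that the limits are $p$ and $p'$, where
$$p\ge0,\qquad p''=xp+2p^3.$$
It remains to prove that $p=q$.

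By (10), $p(x)\le(4e\lambda)^{-1/2}e^{\lambda^3-\lambda x}$ for every $\lambda>0$. So $p$ decays exponentially at $+\infty$. For $x<0$, the choice $\lambda=1/(2|x|)$ gives
$$p(x)\le\sqrt{|x|/2}\;e^{1/(8|x|^3)}.\tag{11}$$

**Step 3: comparison with a cosine.** Fix $c\in\mathbb R$ and take $t$ large. Among the $n$ with $|x_n-c|\le2$, let $m$ maximize $\cos(x_n-c)/q_n$. The maximum $\kappa$ is positive. So $|x_m-c|<\pi/2$, and $m\pm1$ are also among the indices considered. Therefore
$$\kappa(q_{m+1}+q_{m-1})\ge\cos(x_m-c+h)+\cos(x_m-c-h)=2\kappa q_m\cos h\ge(2-h^2)\kappa q_m.$$
By (9), $x_m+2q_m^2\ge-1$. Passing to the limit, every interval $[c-2,c+2]$ contains a point $x$ with
$$x+2p(x)^2\ge-1.$$
Together with (11) and (II), this shows that $p/q\to1$ along some sequence of points tending to $-\infty$.

**Step 4: identification.** Put $\delta=p/q-1$ and $W=p'q-pq'$. The differential equations for $p$ and $q$ give
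$$\delta'=W/q^2,\qquad W'=g\,\delta,\qquad\text{where } g=2pq^2(p+q)\ge0.$$
Hence $(\delta W)'=W^2/q^2+g\delta^2\ge0$.

Suppose $\delta\not\equiv0$. By Step 3, $\delta\to0$ along a sequence tending to $-\infty$, so $(\delta^2)'>0$ at some point $x_*$. Then $\delta W>0$ at $x_*$, and hence on $[x_*,\infty)$. On this half-line $(W^2)'=2g\,\delta W\ge0$, so $|W|\ge|W(x_*)|>0$.

But $p,q,p'',q''$ tend to $0$ at $+\infty$. Hence so do $p'$, $q'$ and $W$. This contradiction proves $p=q$. ∎

In Corollary 6 and in Sections 4 and 6, we fix $x$ and take
$$n=\lfloor 2t+xt^{1/3}\rfloor,\qquad t\to\infty,$$
so that $x_n\to x$.

**Corollary 6.**
$$f_n\to F_{\rm GUE}(x),\qquad \frac{1-N_n^{-1}}{h}\to V(x),\qquad A_n(1)\to e^{-U(x)}.$$

*Proof.* We have $N_k=(1-r_k^2)N_{k-1}$ and $f_{k+1}=N_kf_k$. Since $P_k(1)=Q_k(1)$, (2) also gives $A_k(1)=(1+r_k)A_{k-1}(1)$. Telescoping and using (8),
$$\log N_n=-\sum_{k>n}\log(1-h^2q_k^2),\qquad \log f_n=\sum_{k>n}\frac{x_k-x_n}{h}\log(1-h^2q_k^2),$$
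$$\log A_n(1)=-\sum_{k>n}\log(1+hq_k).$$
The $q_k$ with $k>n$ are uniformly bounded. So, up to factors $1+O(h)$, the quantities $h^{-1}\log N_n$, $-\log f_n$ and $-\log A_n(1)$ equal
$$h\sum_{k>n}q_k^2,\qquad h\sum_{k>n}(x_k-x_n)q_k^2,\qquad h\sum_{k>n}q_k.$$
By Proposition 5 and dominated convergence, these tend to $V(x)$, $-\log F_{\rm GUE}(x)$ and $U(x)$. ∎

The first limit is the Poissonized Baik–Deift–Johansson theorem.

## 4. Proof of Theorem A(i)

Realize $L(\alpha,0)$, $L(0,\beta)$ and $L_0$ on one configuration by deleting edge points. No chain uses both edges, so
$$L(\alpha,\beta)=\max\{L(\alpha,0),L(0,\beta)\},\qquad L_0\le\min\{L(\alpha,0),L(0,\beta)\}.\tag{12}$$

**A source of fixed strength $\beta<1$ has no effect.** By (2) and $A_{k-1}\le1$,
$$B_k(\beta)\le\beta B_{k-1}(\beta)+r_k,\qquad B_0(\beta)\le r_0.$$
For large $t$ we have $\beta e^h<1$, and Proposition 5(a) gives
$$B_k(\beta)\le\sum_{j=0}^k\beta^jr_{k-j}\le\frac{C_1he^{-x_k}}{1-\beta e^h}.$$
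By (2) and (8),
$$0\le 1-A_n(\beta)=\beta\sum_{k>n}r_kB_{k-1}(\beta)=O\Big(h^2\sum_{k\ge n}e^{-2x_k}\Big)=O(h).$$
By (12) and (7), uniformly in $\alpha\ge0$,
$$\begin{aligned}0&\le\mathbb P(L(\alpha,0)\le n)-\mathbb P(L(\alpha,\beta)\le n)\\&\le\mathbb P(L_0\le n<L(0,\beta))=f_n\,(1-A_n(\beta))\to0.\end{aligned}\tag{13}$$

**The cases with $\beta<1$.** By (13) and (7), $\mathbb P(L(\alpha,\beta)\le n)=f_nA_n(\alpha)+o(1)$. If $\alpha<1$, then $A_n(\alpha)\to1$ as just shown, and the limit is $F_{\rm GUE}(x)$. If $\alpha=1$, Corollary 6 gives the limit $e^{-U(x)}F_{\rm GUE}(x)=F_{\rm GOE}(x)^2$.

**The case $\alpha=\beta=1$.** Put $y_k=T_k/Q_k(1)^2$. Then (6) reads
$$\mathbb P(L(1,1)\le n)=f_nA_n(1)^2\big\{1+(1-N_n^{-1})\,y_n\big\}.\tag{14}$$
By (4), $y_0=0$ and $y_k=\frac{1-r_k}{1+r_k}(y_{k-1}+1)$. We claim that
$$y_k=k-2t(1-r_k)(1+r_{k+1}).$$
This holds for $k=0$ because $r_0=1$. If it holds for $k-1$, then
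$$y_k=k-\frac{2kr_k}{1+r_k}-2t(1-r_k)(1-r_{k-1}).$$
By (3), the fraction equals $2t(1-r_k)(r_{k+1}+r_{k-1})$, and the claim follows.

Consequently, by Proposition 5(b),
$$hy_n=x_n-2\,\frac{q_{n+1}-q_n}{h}+2q_nq_{n+1}\to x-2q'(x)+2q(x)^2.$$
By Corollary 6, the right side of (14) tends to $F_0(x)$. ∎

## 5. Proof of Theorem A(ii)

As in [BC], we compare $L$ with a chain that leaves the edge at a fixed point. To show that little is lost, we use an identity of Rains [Ra], with essentially his proof. Its lattice analogue was used for fluctuation bounds in [EJS].

**Lemma 7.** *For $\alpha,\beta>0$,*
$$\mathbb E\,\gamma^{-L(\alpha,\beta)}=e^{t(1/\alpha+1/\beta-\alpha-\beta)}.$$

*Proof.* We have $(1+\alpha z)(1+\beta/z)=\gamma\,(1+z/\beta)(1+1/(\alpha z))$. So $G_k(\alpha,\beta)=\gamma^k\tilde G_k$, where $\tilde G_k=G_k(1/\beta,1/\alpha)$. By Lemma 1, applied twice,
$$\begin{aligned}\gamma^{-k}e^{t^2+(\alpha+\beta)t}\,\mathbb P(L(\alpha,\beta)=k)&=\gamma^{-k}\big(G_k-(1+\gamma)G_{k-1}+\gamma G_{k-2}\big)\\&=\tilde G_k-(1+\gamma^{-1})\tilde G_{k-1}+\gamma^{-1}\tilde G_{k-2}\\&=e^{t^2+(1/\alpha+1/\beta)t}\,\mathbb P(L(1/\beta,1/\alpha)=k).\end{aligned}$$
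Sum over $k\ge0$. ∎

Fix $\alpha>1$, and put $\mu=\alpha+\alpha^{-1}$ and $\sigma^2=\alpha-\alpha^{-1}$. Let $S$ be the number of bottom-edge points with abscissa at most $(1-\alpha^{-2})t$. It is Poisson with mean $\sigma^2t$.

Let $L'$ be the length of the longest chain of interior points to the right of that abscissa. These points lie in a rectangle of area $(t/\alpha)^2$. By an area-preserving rescaling, $L'$ has the law of $L_0$ with $t/\alpha$ in place of $t$. So Corollary 6 gives $L'=2t/\alpha+o_P(\sqrt t)$. Put
$$X=\frac{L(\alpha,0)-\mu t}{\sqrt t},\qquad Y=\frac{S+L'-\mu t}{\sqrt t}=\frac{S-\sigma^2t}{\sqrt t}+o_P(1).$$
Then $X\ge Y$, and $Y$ converges in law to $N(0,\sigma^2)$.

Let $s=t^{-1/2}$. Since $L(\alpha,0)\le L(\alpha,e^{-s}/\alpha)$, Lemma 7 gives
$$\mathbb E\,e^X\le\exp\Big(t\big[\alpha(e^s-1)+\alpha^{-1}(1-e^{-s})-\mu s\big]\Big)\to e^{\sigma^2/2}.$$
By Fatou's lemma, $\liminf\mathbb E\,e^Y\ge e^{\sigma^2/2}$. Hence $\mathbb E(e^X-e^Y)\to0$. Now $e^X-e^Y\ge e^Y(X-Y)\ge0$ and $Y$ is tight, so $X-Y\to0$ in probability. That is,
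$$\frac{L(\alpha,0)-\mu t}{\sqrt t}=\frac{S-\sigma^2t}{\sqrt t}+o_P(1).\tag{15}$$
The same statement holds for the left edge.

If $\beta=\alpha$, the variables $S$ for the two edges are independent. By (12) and (15), the limit is $\Phi(x)^2$.

If $\beta<\alpha$, choose $\beta'$ with $\max(1,\beta)<\beta'<\alpha$. Then $L(0,\beta)$ is stochastically dominated by $L(0,\beta')$. By (15), $L(0,\beta')/t\to\beta'+1/\beta'<\mu$ in probability. So $L(\alpha,\beta)=L(\alpha,0)$ with probability tending to $1$, and the limit is $\Phi(x)$. ∎

This completes the proof of Theorem A.

## 6. The crossover

Put $K(x,w)=q(x)e^{\frac83w^3-2xw}$, and define
$$a(x,w)=1+\sum_{m\ge1}(-1)^m\int_{x<s_1<\dots<s_m}\ \prod_{j=1}^mK\big(s_j,(-1)^{j-1}w\big)\,ds_1\cdots ds_m,\tag{16}$$
$$b(x,w)=-e^{\frac83w^3-2xw}\,a(x,-w).$$
Since $q$ decays faster than every exponential, the $m$th term is at most $C^m/m!$ in absolute value, locally uniformly in $w\in\mathbb C$. So $a$ and $b$ are entire in $w$. They satisfy
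$$\partial_xa=-qb,\qquad\partial_xb=-qa-2wb,$$
with $a\to1$ and $b\sim-e^{\frac83w^3-2xw}$ as $x\to+\infty$.

These conditions determine $a$ and $b$, because $(a,e^{2xw}b)$ solves a linear system whose coefficients are integrable at $+\infty$. The functions called $a,b$ in [BR, §3] satisfy the same conditions, so they coincide with ours. This remark only matches notation and is not used in the proof below.

Writing $a_\pm=a(x,w_\pm)$ and $b_\pm=b(x,w_\pm)$, put
$$H(x;w_+,w_-)=\Big\{a_+a_-+\frac{a_+a_--b_+b_-}{2(w_++w_-)}\,V(x)\Big\}F_{\rm GUE}(x).$$
The numerator vanishes at $w_-=-w_+$, and there $H$ is defined by continuity in $w_-$.

**Theorem B** ([BR, Theorem 3.3]). *Fix $x,w_+,w_-\in\mathbb R$ and let $\alpha=1-2w_+t^{-1/3}$. As $t\to\infty$,*
$$\mathbb P\big(L(\alpha,\beta)\le2t+xt^{1/3}\big)\to\begin{cases}a(x,w_+)F_{\rm GUE}(x),&\beta\in[0,1)\text{ fixed},\\ H(x;w_+,w_-),&\beta=1-2w_-t^{-1/3}.\end{cases}$$

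*Proof.* Write $w=w_+$ and $\alpha=e^{-s}$, so that $s/h\to2w$. Since $P_k(\alpha)=\alpha^kQ_k(1/\alpha)$,
$$B_k(\alpha)=E_k(\alpha)A_k(1/\alpha),\qquad E_k(\alpha):=\alpha^ke^{t(1/\alpha-\alpha)}=e^{2t(\sinh s-s)-(s/h)x_k}.\tag{17}$$
Here $2t(\sinh s-s)\to\frac83w^3$.

Put $K_k(\alpha)=q_kE_k(\alpha)$. By Proposition 5(b), $K_k(\alpha^{\pm1})\to K(y,\pm w)$ whenever $x_k\to y$. By Proposition 5(a) with $\lambda=2|w|+2$, we have $K_k(\alpha^{\pm1})\le Ce^{-x_k}$ for all $k>n$ and large $t$, with $C$ depending only on $x$ and $w$.

By (2), $Q_k-r_kP_k=(1-r_k^2)Q_{k-1}$. Equivalently,
$$\frac{Q_k}{N_k}-\frac{Q_{k-1}}{N_{k-1}}=\frac{r_kP_k}{N_k}.$$
Put $\hat A_k=A_k/N_k$, which lies in $[0,1]$ because $N_k\ge1$. Summing, and using (8) and (17), we get for every $l\ge0$
$$\hat A_l(\alpha)=1-h\sum_{k>l}K_k(\alpha)\,\hat A_k(1/\alpha).$$
The same holds with $\alpha$ and $1/\alpha$ exchanged.

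Iterate these two equations, starting from $l=n$. The $m$th term is
$$(-h)^m\sum_{n<k_1<\dots<k_m}K_{k_1}(\alpha)K_{k_2}(1/\alpha)K_{k_3}(\alpha)\cdots.$$
Both this term and the $m$th remainder are bounded in absolute value by $\big(h\sum_{k>n}Ce^{-x_k}\big)^m/m!$, and the sum in parentheses is bounded uniformly in $t$. By dominated convergence, each term tends to the corresponding term of (16). Hence $\hat A_n(\alpha^{\pm1})\to a(x,\pm w)$. Since $N_n\to1$ by Corollary 6, this and (17) give
$$A_n(\alpha)\to a(x,w),\qquad B_n(\alpha)\to-b(x,w).\tag{18}$$

For fixed $\beta<1$, the theorem now follows from (7), (13) and Corollary 6.

Let $\beta=1-2w_-h$ with $w_++w_-\ne0$. By (5) and (6),
$$\mathbb P(L(\alpha,\beta)\le n)=f_n\Big\{A_n(\alpha)A_n(\beta)+\gamma\,\frac{1-N_n^{-1}}{1-\gamma}\big(A_n(\alpha)A_n(\beta)-B_n(\alpha)B_n(\beta)\big)\Big\}.$$
Since $(1-\gamma)/h\to2(w_++w_-)$, Corollary 6 and (18) give the limit $H(x;w_+,w_-)$.

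Finally, let $w_++w_-=0$. The probability is monotone in $\beta$. So for every $\varepsilon>0$, its lower and upper limits lie between $H(x;w_+,w_--\varepsilon)$ and $H(x;w_+,w_-+\varepsilon)$. Let $\varepsilon\to0$. ∎
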